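\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dG}{d_\Gamma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A sharp ergodicity criterion for switched dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

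\begin{abstract}
We study random switching between finitely many vector fields that preserve a
compact set, with jump rates that depend on the position. We assume that one
switching sequence is contracting, and we make no bracket assumption. We show that
the accessible set lies in a submanifold in which it has dense interior, and that
the process started in this set converges exponentially fast in total variation,
even if the rates are only measurable. For H\"older rates, exponential ergodicity
in Wasserstein distance holds if and only if the top Lyapunov exponent normal to
the submanifold is negative. When all the flows contract, the invariant measure is
unique for measurable rates, convergence holds for continuous rates, and for
Lipschitz rates we obtain an exponent which does not depend on the Lipschitz
constant.
\end{abstract}

\section{Introduction and main results}

Randomly switched differential equations form one of the basic families of
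Piecewise Deterministic Markov Processes (PDMPs). Their convergence to equilibrium
is usually proved in one of two ways. The first one requires a H\"ormander bracket
condition at an accessible point and gives convergence in total variation
\cite{BH,BLMZ15,LLC,BHS}. The second one requires contraction and gives convergence
in Wasserstein distance. For rates that depend on the position, it was carried out
by Bena\"im, Le Borgne, Malrieu and Zitt \cite[Theorem 1.15]{BLMZ12}, with Lipschitz
rates and flows that are all strict contractions. Cloez and Hairer \cite{CH} then
allowed some flows to expand, under an inequality between the worst case values of
the rates; see also \cite{Shao,CHW} for related sufficient conditions.

In the present paper we replace these sufficient conditions by a necessary and
sufficient one. The reason why this is possible is that a single contracting
sequence forces the system to be nondegenerate on a submanifold. The random jump
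times then produce mixing along this submanifold, and contraction matters only in
the normal directions.

Let $E$ be a finite set and let $(F^i)_{i\in E}$ be $C^2$ vector fields on $\dR^d$,
with flows $\varphi^i$. Let $M$ be a compact set such that $\varphi^i_t(M)\subset M$
for all $i\in E$ and $t\geq0$. We consider the Markov process $Z_t=(X_t,I_t)$ on
$M\times E$ with generator
\[
\mathcal Lf(x,i)=\langle F^i(x),\nabla_xf(x,i)\rangle
+\sum_{j\neq i}a(x,i,j)\bigl(f(x,j)-f(x,i)\bigr),
\]
and we write $(P_t)_{t\geq 0}$ for its semigroup.

\begin{assumption}\label{as:rates}
The rates are nonnegative measurable functions and
$\sum_{j\neq i}a(x,i,j)\leq\bar a$ on $M\times E$, where $0<\bar a<\infty$. There are
$\underline a>0$ and a strongly connected directed graph on $E$ such that
$a(\cdot,i,j)\geq\underline a$ on $M$ for each edge $(i,j)$.
\end{assumption}

The regularity of the rates is measured by
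\[
\omega(r)=\sup\Bigl\{\sum_{j\neq i}|a(x,i,j)-a(\tilde x,i,j)|\ :\
i\in E,\ x,\tilde x\in M,\ |x-\tilde x|\leq r\Bigr\}.
\]
They are H\"older if $\omega(r)\leq\kappa r^\beta$ for some $\kappa$ and some
$\beta\in(0,1]$.

\begin{definition}
A \emph{signal} $\xi$ of length $t$ consists of a word $(i_0,\dots,i_m)$ with
letters in $E$ and of nonnegative durations $(t_0,\dots,t_m)$ with sum $t$. We set
$\Phi_\xi=\varphi^{i_m}_{t_m}\circ\dots\circ\varphi^{i_0}_{t_0}$ and denote by $\cS$
the semigroup of all such maps.
\end{definition}

\begin{assumption}\label{as:psi}
Some $\psi\in\cS$ has a fixed point $\sigma\in M$ such that $D\psi(\sigma)$ has
spectral radius less than $1$ and $\psi^n(x)\to\sigma$ for every $x\in M$.
\end{assumption}

This holds as soon as one of the vector fields has a linearly stable equilibrium
that attracts $M$; the other fields are then arbitrary. In particular it holds under
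the contraction hypotheses of \cite{BLMZ12,CH}. Assumptions \ref{as:rates} and
\ref{as:psi} are in force throughout the paper.

As in \cite{BLMZ12}, $\cW_1$ stands for the Wasserstein distance associated with the
metric $|x-\tilde x|+\mathbf 1_{\{i\neq j\}}$ on $M\times E$. The total variation
distance is normalized to take values in $[0,1]$.

\subsection{The accessible set}

Let $\Gamma$ be the closure of $\cS\sigma$. This compact set is invariant under
$\cS$. By Assumption \ref{as:psi}, it is contained in the closure of $\cS x$ for
every $x\in M$, so it is the accessible set of \cite{BLMZ15}.

\begin{theorem}\label{th:gamma}
There are an integer $k\in\{0,\dots,d\}$ and an embedded $C^2$ submanifold $N$ of
dimension $k$ such that $\Gamma\subset N$ and $\Gamma$ is the closure of its
interior $\Gamma^\circ$ in $N$. The process has a unique invariant probability
measure $\eta_\infty$ carried by $\Gamma\times E$. Its first marginal is carried by
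$\Gamma^\circ$ and is absolutely continuous with respect to the volume of $N$.
Moreover
\begin{equation}\label{eq:tv}
\|\delta_zP_t-\eta_\infty\|_{\mathrm{TV}}\leq2e^{-\lambda_0t},
\qquad z\in\Gamma\times E,\ t\geq0,
\end{equation}
where $\lambda_0>0$ depends on the rates only through $\underline a$, $\bar a$ and
the graph.
\end{theorem}

No continuity of the rates is needed here, and the vector fields are not assumed to
be analytic.

\subsection{The criterion}

Let $\Phi_t\in\cS$ be the random map obtained by following the flows selected by
$(I_s)_{s\leq t}$. For $x\in\Gamma$, let $\Pi^\perp_x$ be the orthogonal projection
onto the normal space of $N$ at $x$. We will see that the limit
\[
\Lambda=\lim_{t\to\infty}\frac1t\log\bigl\|\Pi^\perp_{X_t}D\Phi_t(X_0)\bigr\|
\]
exists and is constant $\dP_{\eta_\infty}$-almost surely; it equals $-\infty$ when
$k=d$. We call it the \emph{normal exponent}. It involves the rates only through
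their restriction to $\Gamma$. Set
\[
W(t)=\sup_{z\in M\times E}\cW_1(\delta_zP_t,\eta_\infty).
\]
By convexity, $\cW_1(\eta_0P_t,\eta_\infty)\leq W(t)$ for every initial law $\eta_0$,
and $W$ is nonincreasing. Here is our main result.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item[(i)] Suppose that $\Lambda<0$. If the rates are continuous, then $W(t)\to0$,
and $\eta_\infty$ is the only invariant probability measure. If they are H\"older,
then $W(t)\leq Ce^{-\lambda t}$ for some $C,\lambda>0$.
\item[(ii)] Suppose that $\Lambda\geq0$, that the rates are H\"older and that
$\Gamma$ meets the interior of $M$. Then $t^{-1}\log W(t)\to0$.
\end{enumerate}
Thus, if the rates are H\"older and $\Gamma$ meets the interior of $M$, the process
is exponentially ergodic for $\cW_1$, uniformly in the initial condition, if and
only if $\Lambda<0$.
\end{theorem}

In particular the averaged contraction condition, which is used in
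\cite[Theorem 1.10]{BLMZ12} and \cite[Theorem 1.4]{CH} for constant rates, remains
sufficient for rates that depend on the position.

\begin{corollary}\label{cor:average}
Suppose that the rates are H\"older and that
\begin{equation}\label{eq:dissip}
\langle x-\tilde x,F^i(x)-F^i(\tilde x)\rangle\leq-\alpha(i)|x-\tilde x|^2,
\qquad x,\tilde x\in\dR^d,\ i\in E,
\end{equation}
with $\max_i\alpha(i)>0$. Let $\nu$ be the second marginal of $\eta_\infty$. If
$\sum_i\alpha(i)\nu(i)>0$, then $W(t)\leq Ce^{-\lambda t}$ for some $C,\lambda>0$.
\end{corollary}

\begin{remark}\label{rem:CH}
Let $E_0=\{\alpha>0\}$ and $E_1=E\setminus E_0\neq\emptyset$, and let $\rho_0,\rho_1$
be the minima of $\alpha$ on these sets. Let $a_0$ be the supremum of the total jump
rate from $E_0$ to $E_1$, and $a_1$ the infimum of the total rate from $E_1$ to $E_0$.
The criterion of \cite[Theorem 1.5]{CH} is $\rho_0a_1+\rho_1a_0>0$. Stationarity gives
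$a_0\nu(E_0)\geq a_1\nu(E_1)$, so this criterion implies
$\sum_i\alpha(i)\nu(i)\geq\nu(E_0)(\rho_0+\rho_1a_0/a_1)>0$. Hence it is contained in
Corollary \ref{cor:average}, and Section \ref{sec:example} shows that the gap can be
arbitrarily large. On the other hand, \cite{CH} covers noncompact spaces and random
dynamics between the jumps, which we do not consider.
\end{remark}

\begin{remark}
Transverse exponents are a standard tool when an invariant set is given in advance.
The closest result is that of Bena\"im and Strickler \cite{BS} on vector fields with
a common zero, which corresponds to $k=0$. They prove almost sure exponential
convergence when the top exponent is negative, and persistence when all the average
growth rates are positive. See \cite{FS} for a general theory of extinction, and
\cite{BHT} for the passage from extinction to convergence in law, without rate. In
Theorem \ref{th:main} the invariant manifold and the mixing on it are consequences of
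Assumption \ref{as:psi}. Part (ii) includes the critical case $\Lambda=0$ and
requires no irreducibility of the linearized system.
\end{remark}

\subsection{Uniformly contracting flows}

We finally return to the setting of \cite[Theorem 1.15]{BLMZ12}. Let $R$ be the
diameter of $M$.

\begin{theorem}\label{th:contract}
Suppose that \eqref{eq:dissip} holds with $\alpha(i)=\alpha>0$ for all $i$. Then
$\eta_\infty$ is the only invariant probability measure, even if the rates are only
measurable. With $w(u)=\omega(Re^{-\alpha u})$ and $C_0=2(1+R)$, we have for all
$0\leq s\leq t$
\begin{equation}\label{eq:modulus}
W(t)\leq C_0e^{-\lambda_0(t-s)}+e^{\int_s^tw(u)\,du}
\Bigl(Re^{-\alpha t}+2C_0\int_s^tw(u)e^{-\lambda_0(t-u)}\,du\Bigr).
\end{equation}
In particular, if $\omega(r)\leq\kappa r$, then
\begin{equation}\label{eq:lip}
W(t)\leq12(1+R)\Bigl(1+\frac{\kappa R}{\alpha}+\kappa Rt\Bigr)
e^{-\min(\alpha,\lambda_0)t}.
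\end{equation}
\end{theorem}

In \cite{BLMZ12}, $M$ is a ball and the exponent is at most
$2\alpha e^{-\kappa R/\alpha}$. In \eqref{eq:lip}, for fixed $\underline a$ and
$\bar a$, the constant $\kappa$ enters only the prefactor, and it does so linearly.
The price is that $\lambda_0$ depends on the geometry of the vector fields and has no
closed form in general, so that the explicit bound of \cite{BLMZ12} may be better for
small $\kappa$. An explicit value of $\lambda_0$ is computed in
Section \ref{sec:example}.

\begin{remark}
The uniqueness statement has no analogue in discrete time. Stenflo \cite{Stenflo}
constructed two affine contractions of an interval, with continuous positive
place-dependent probabilities, that admit several invariant measures.
\end{remark}

Theorem \ref{th:gamma} is proved in Section \ref{sec:gamma}. The two parts of
Theorem \ref{th:main} are proved in Sections \ref{sec:neg} and \ref{sec:pos}, and
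Theorem \ref{th:contract} in Section \ref{sec:contract}. Section \ref{sec:example}
treats an example.

\section{The accessible set}\label{sec:gamma}

We multiply the vector fields by a cutoff function equal to $1$ near $M$, which does
not affect the process. The flows are then global $C^2$ diffeomorphisms. If $L>0$ is a
Lipschitz constant of all the fields and $\xi$ has length $t$, then $\Phi_\xi$ and its
inverse are $e^{Lt}$-Lipschitz, and the second derivatives of $\Phi_\xi$ are bounded
in terms of $t$ only. Writing $\dG$ for the distance to $\Gamma$, we get
\begin{equation}\label{eq:rough}
\dG(\Phi_\xi x)\leq e^{Lt}\dG(x).
\end{equation}
In a suitable norm, $\psi$ is a strict contraction of a small ball centered at
$\sigma$. The preimages of this ball under the maps $\psi^n$ form an increasing open
cover of $M$. Hence
\begin{equation}\label{eq:psi}
\sup_{x\in M}\bigl(|\psi^n(x)-\sigma|+\|D\psi^n(x)\|\bigr)\longrightarrow0.
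\end{equation}
The letter $C$ denotes constants that may change from line to line.

\subsection{Random signals}

We construct $Z$ from a Poisson clock of rate $2\bar a$. When the clock rings and
the state is $(x,i)$, the new index is $j\neq i$ with probability
$Q(x,i,j)=a(x,i,j)/(2\bar a)$, and it remains $i$ with the complementary probability
$Q(x,i,i)\geq1/2$. On $[0,t]$, this produces a random signal with one new letter for
each ring. Under $\dP_{x,i}$ we have $i_0=i$, and the signal has the density
\begin{equation}\label{eq:density}
p_x(\xi)=e^{-2\bar at}(2\bar a)^m\prod_{l=1}^mQ(x_l,i_{l-1},i_l)
\end{equation}
with respect to the counting measure on words and the Lebesgue measure
$dt_1\cdots dt_m$. Here $x_l$ is the position at the $l$-th ring.

A word is \emph{admissible} if any two consecutive letters are equal or form an edge
of the graph. On an admissible word, $p_x$ is bounded below by a positive constant
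that depends only on $m,t,\underline a,\bar a$. Every signal can be given an
admissible word, with the same map $\Phi_\xi$, by inserting letters of duration zero.

We will use the coupling of \cite{BLMZ12}, which we call the \emph{basic coupling}.
Two processes started at $(x,i)$ and $(\tilde x,i)$ use the same clock and, as long
as their signals agree, their new letters are coupled optimally. The signals then
separate at a rate at most $\omega(|X_u-\tilde X_u|)$, so that
\begin{equation}\label{eq:basic}
\dP(\text{the signals differ on }[0,t])\leq t\,\omega\bigl(e^{Lt}|x-\tilde x|\bigr).
\end{equation}

\subsection{The invariant manifold}

For each word, the map $(t_0,\dots,t_m)\mapsto\Phi_\xi(x)$ is $C^2$ on $\dR^{m+1}$.
Let $k$ be the maximal rank of its derivative, over all words, all nonnegative
durations and all $x\in\Gamma$. Maximizing this rank is a classical device in control
theory \cite{Krener,Sussmann}. The contraction $\psi$ will turn the resulting local
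information into a global chart.

The rank is lower semicontinuous and $\cS\sigma$ is dense in $\Gamma$. Hence the
maximum is attained at $x=\sigma$, for a signal with positive durations. By adding
$s_1,\dots,s_k$ to $k$ suitable durations of this signal, we get a family
$G_s\in\cS$, indexed by the small $s\in\dR^k$, such that $\partial_sG_0(\sigma)$ has
rank $k$.

\begin{lemma}\label{lem:chart}
There is a $C^2$ diffeomorphism $\Theta=(y,v)$ from an open neighbourhood of $M$ onto
an open subset of $\dR^k\times\dR^{d-k}$ such that $v=0$ on $\Gamma$.
\end{lemma}

\begin{proof}
Choose complementary coordinate projections $\Pi_1:\dR^d\to\dR^k$ and
$\Pi_2:\dR^d\to\dR^{d-k}$ such that $\Pi_1\partial_sG_0(\sigma)$ is invertible. The
implicit function theorem gives an open neighbourhood $U$ of $\sigma$ and a $C^2$
map $x\mapsto s(x)$ on $U$, with small values and $s(\sigma)=0$, such that
\[
\Pi_1G_{s(x)}(x)=\Pi_1G_0(\sigma)
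\quad\text{and}\quad \Pi_1(\partial_sG)_{s(x)}(x)\text{ is invertible.}
\]
Set $v_*(x)=\Pi_2(G_{s(x)}(x)-G_0(\sigma))$. If $u\in\ker\Pi_1$ and
$h=DG_0(\sigma)^{-1}u$, then $Ds(\sigma)h=0$ and $Dv_*(\sigma)h=\Pi_2u$. So $v_*$ is a
submersion at $\sigma$. After shrinking $U$, there is a linear map $y_*$ such that
$(y_*,v_*)$ is a diffeomorphism of $U$ onto its image. By \eqref{eq:psi} we can fix
$n$ with $\psi^n(M)\subset U$. We define $\Theta=(y_*,v_*)\circ\psi^n$ on
$\psi^{-n}(U)$.

Since $v(\sigma)=0$, it suffices to prove that $\tau\mapsto v(\varphi^i_\tau x)$ is
constant on $[0,\infty)$ for all $x\in\Gamma$ and $i\in E$. The curve
$\gamma(\tau)=\psi^n(\varphi^i_\tau x)$ stays in $U$. The map
$H(s,\tau)=G_s(\gamma(\tau))$ is obtained by varying some durations of a signal
applied to $x$, so its rank is at most $k$. At the point $(s(\gamma(\tau)),\tau)$ the
matrix $\Pi_1\partial_sH$ is invertible. Therefore the range of $DH$ at this point is
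that of $\partial_sH$, and $\Pi_1$ is injective on it. The derivative of
$\tau\mapsto H(s(\gamma(\tau)),\tau)$ belongs to this range, and also to
$\ker\Pi_1$ by the definition of $s(\cdot)$. Hence it vanishes, and
$v_*(\gamma(\tau))$ is constant.
\end{proof}

We set $N=\{v=0\}$. Since $M$ is compact, $\Theta$ is bi-Lipschitz on $M$. In
particular
\begin{equation}\label{eq:vd}
|v(x)|\leq C\dG(x),\qquad x\in M.
\end{equation}
When we apply Taylor's formula, we extend $y$ and $v$ from a neighbourhood of $M$ to
compactly supported $C^2$ functions on $\dR^d$.

The map $s\mapsto G_s(\sigma)$ takes its values in $\Gamma\subset N$ and is an
immersion near $0\in\dR^k$, so $\Gamma^\circ$ is not empty. Each $\Phi\in\cS$
restricts to an immersion of the $k$-dimensional manifold $\Gamma^\circ$ into $N$,
with values in $\Gamma$. Thus $\Phi(\Gamma^\circ)\subset\Gamma^\circ$ and
\begin{equation}\label{eq:tangent}
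D\Phi(x)\,T_xN=T_{\Phi x}N
\end{equation}
for $x\in\Gamma^\circ$. The orbit $\cS x$ of such a point is dense in $\Gamma$, so
$\Gamma^\circ$ is dense in $\Gamma$. By continuity, \eqref{eq:tangent} holds for all
$x\in\Gamma$.

\subsection{Regeneration}

The next lemma shows that the coordinate $y$ can be refreshed from any point of $M$.
Deducing a minorization from a submersion in the jump times is the method of
\cite{BH,BLMZ15}. The use of an attracting point to remove the constraint on the
total time is in the spirit of \cite{LLC,BHS}. Below, $\dR^0$ is a point of mass one.

\begin{lemma}\label{lem:regen}
There are $T>0$, $c\in(0,1/2]$, $i_*\in E$ and an open ellipsoid $O\subset\dR^k$ with
the following property. For each $i\in E$, there are a word from $i$ to $i_*$, a
bounded open box $O'$ and, for each $x\in M$, an injective family
$S_x(\zeta,\theta)$, $(\zeta,\theta)\in O\times O'$, of signals of length $T$ with
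this word, such that:
\begin{enumerate}
\item[(a)] $y(\Phi_\xi x)=\zeta$ for $\xi=S_x(\zeta,\theta)$.
\item[(b)] Let $B_{x,i}=S_x(O\times O')$. Under $\dP_{x,i}$, on the event that the
signal belongs to $B_{x,i}$, its parameter $(\zeta,\theta)$ has a density $q_x$
satisfying $q_x\geq c/(|O||O'|)$.
\item[(c)] If $\delta=|x-\tilde x|$, the durations of $S_x(\zeta,\theta)$ and
$S_{\tilde x}(\zeta,\theta)$ differ by at most $C\delta$, and the symmetric difference
$B_{x,i}\triangle B_{\tilde x,i}$ has Lebesgue measure at most $C\delta$. If the rates
are $\beta$-H\"older, then $|q_x-q_{\tilde x}|\leq C\delta^\beta$.
\end{enumerate}
The constants $T$ and $c$ depend on the rates only through $\underline a$, $\bar a$
and the graph.
\end{lemma}

\begin{proof}
Let $h(s)=y(G_s\sigma)$. The matrix $J=Dh(0)$ is invertible, since $y$ is a chart of
$N$. Fix $\rho>0$ so small that, for $|s|\leq\rho$, the durations of $G_s$ are
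positive, $|\sum_ls_l|\leq1/2$ and $\|J^{-1}Dh(s)-\mathrm{Id}\|\leq1/4$.

For $n\geq1$, consider the signal associated with
$G_0\circ\psi^n\circ\varphi^i_1$. Its length $T$ does not depend on $i$. Insert and
append letters of duration zero so that its word is admissible and ends with a fixed
letter $i_*$. We now vary the durations. The $k$ distinguished durations of $G_0$ are
shifted by $s$. The other ones, except $t_0$, form a vector $\theta$, whose initial
value is denoted by $\theta^*$. The first duration $t_0$ is adjusted so that the
length remains $T$. Let $h_{x,\theta}(s)$ be the $y$ coordinate of the image of $x$
by this signal. It is a $C^2$ function of $(x,\theta,s)$, and
\[
h_{x,\theta^*}(s)=y\bigl(G_s\circ\psi^n\circ\varphi^i_{1-\sum_ls_l}(x)\bigr).
\]
By \eqref{eq:psi}, this converges to $h$ in $C^1(\{|s|\leq\rho\})$ as $n\to\infty$,
uniformly in $(x,i)\in M\times E$. We can therefore fix $n$, and then a small box
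$O'$ close to $\theta^*$ on which all the durations are positive, such that
\[
\|J^{-1}Dh_{x,\theta}(s)-\mathrm{Id}\|\leq\tfrac12,\qquad
|J^{-1}(h_{x,\theta}(0)-h(0))|\leq\rho/8
\]
for $x\in M$, $\theta\in O'$ and $|s|\leq\rho$. It follows that $h_{x,\theta}$ is
bi-Lipschitz on $\{|s|\leq\rho\}$, with uniform constants. Set
$O=\{h(0)+Ju:|u|<\rho/4\}$. For $\zeta\in O$, the map
$s\mapsto s-J^{-1}(h_{x,\theta}(s)-\zeta)$ is a contraction of
$\{|s|\leq3\rho/4\}$ into itself. So $h_{x,\theta}(s)=\zeta$ has a unique solution $s$
with $|s|\leq\rho$. We let $S_x(\zeta,\theta)$ be the signal with parameters
$(s,\theta)$, and (a) holds.

A change of variables gives
\[
q_x(\zeta,\theta)=p_x(S_x(\zeta,\theta))\,|\det Dh_{x,\theta}(s)|^{-1}.
\]
Since the word is admissible, (b) follows from \eqref{eq:density}.

For (c), note that $|h_{x,\theta}-h_{\tilde x,\theta}|\leq C\delta$, so that the two
solutions $s$ differ by at most $C\delta$. If the signal with parameters $(s,\theta)$
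lies in $B_{x,i}\setminus B_{\tilde x,i}$, then $h_{x,\theta}(s)$ is within $C\delta$
of $\partial O$. This confines $(s,\theta)$ to a set of measure at most $C\delta$.
Finally, the determinant above and the positions $x_l$ in \eqref{eq:density} are
Lipschitz functions of $(x,s)$, which gives the bound on $q_x-q_{\tilde x}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gamma}]
The geometric statements have been proved above. If $X_0\in\Gamma$, then $v(X_T)=0$,
so $X_T$ is determined by $y(X_T)$. Lemma \ref{lem:regen} thus gives Doeblin's
condition
\[
\delta_zP_T\geq c\,\pi,\qquad z\in\Gamma\times E,
\]
where $\pi$ is the image of the uniform law on $O$ under
$\zeta\mapsto(\Theta^{-1}(\zeta,0),i_*)$. Hence $P_T$ has a unique invariant
probability measure $\eta_\infty$ on $\Gamma\times E$. As $\eta_\infty P_t$ is also
invariant for $P_T$, it equals $\eta_\infty$. Moreover
$\|\delta_zP_t-\eta_\infty\|_{\mathrm{TV}}\leq(1-c)^{\lfloor t/T\rfloor}$, which gives
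\eqref{eq:tv} with $\lambda_0=c/T$.

We also have $\eta_\infty=c\sum_{n\geq0}\pi(P_T-c\pi)^n\leq c\sum_{n\geq0}\pi P_{nT}$.
The first marginal of $\pi$ is carried by $\Gamma^\circ$ and is absolutely
continuous on $N$. Each map of $\cS$ preserves these two properties. By
\eqref{eq:density} and Fubini's theorem, they pass to $\pi P_{nT}$, hence to
$\eta_\infty$.
\end{proof}

\subsection{The normal cocycle}

Let $\xi$ be a signal of length $t$ and let $\tilde x\in\Gamma$. By
\eqref{eq:tangent}, the Jacobian matrix of $\Theta\circ\Phi_\xi\circ\Theta^{-1}$ at
$\Theta(\tilde x)$ is block triangular. Its diagonal block $A(\xi,\tilde x)$ in the
$v$ variables satisfies
\[
D(v\circ\Phi_\xi)(\tilde x)=A(\xi,\tilde x)\,Dv(\tilde x),\qquad
\|A(\xi,\tilde x)^{\pm1}\|\leq Ce^{Lt},
\]
and these blocks multiply when signals are concatenated. Taylor's formula, applied to
$v\circ\Phi_\xi$ and to $v$, yields
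\begin{equation}\label{eq:taylor}
|v(\Phi_\xi x)-A(\xi,\tilde x)v(x)|\leq C_t|x-\tilde x|^2,\qquad x\in M.
\end{equation}

For a process started in $\Gamma\times E$, let $A_{s,t}$ be the matrix associated
with the signal on $[s,t]$ and the point $X_s$. The norms $\|A_{0,t}\|$ and
$\|\Pi^\perp_{X_t}D\Phi_t(X_0)\|$ are equal up to bounded factors. By \eqref{eq:tv},
the stationary process, together with its signal, is mixing. If $k<d$, Kingman's
subadditive ergodic theorem shows that $t^{-1}\log\|A_{0,t}\|$ converges
$\dP_{\eta_\infty}$-almost surely and in $L^1$ to a finite constant, which is
$\Lambda$. If $k=d$, we set $\|A_{s,t}\|=0$.

\section{Negative normal exponent}\label{sec:neg}

This section proves Theorem \ref{th:main}(i). We first show that a small power of
$\dG$ is a Lyapunov function, a familiar idea in this context (see e.g.\ \cite{CH}).
Some care is needed, because points of $N\setminus\Gamma$ may leave $N$, and
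$v$ controls $\dG$ only near $\Gamma^\circ$.

\begin{lemma}\label{lem:attract}
If $\Lambda<0$ and the rates are continuous, then there are $C,\lambda_1>0$ such that
$\dE_z\dG(X_t)\leq Ce^{-\lambda_1t}$ for all $z\in M\times E$ and $t\geq0$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$ with $\Lambda<-2\lambda$, and $\eps>0$ with
$\vartheta:=e^{-\lambda}+4\eps e^L<1$. Choose a compact set $K\subset\Gamma^\circ$
with $\eta_\infty(K\times E)\geq1-\eps$. If $x\in M$ is close enough to $K$, then
$(y(x),0)\in\Theta(\Gamma)$, and therefore
\begin{equation}\label{eq:dv}
\dG(x)\leq C|v(x)|.
\end{equation}
We have $\|A_{0,u}\|\leq Ce^{L\sqrt u}\|A_{\sqrt u,u}\|$. Applying \eqref{eq:tv} at
times $\sqrt u$ and $u$, we see that for all large $u$
\begin{equation}\label{eq:good}
\dP_z\bigl(X_u\in K,\ \|A_{0,u}\|\leq e^{-2\lambda u}\bigr)\geq1-3\eps,
\qquad z\in\Gamma\times E.
\end{equation}

Let $x\in M$ with $\dG(x)\leq\delta$, and let $\tilde x$ be a nearest point of
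$\Gamma$. Run the basic coupling from $(x,i)$ and $(\tilde x,i)$. Suppose that the
signals agree on $[0,u]$ and that $\tilde Z$ realizes the event in \eqref{eq:good}. If
$\delta$ is small in terms of $u$, then $X_u$ is close to $K$, and \eqref{eq:dv},
\eqref{eq:taylor} and \eqref{eq:vd} give
\[
\dG(X_u)\leq\bigl(C_1e^{-2\lambda u}+C'_u\delta\bigr)\dG(x),
\]
where $C_1$ does not depend on $u$. We now fix $u\geq1$ such that \eqref{eq:good}
holds and $C_1e^{-\lambda u}\leq1/2$. We then fix $\delta>0$ so small that the factor
above is at most $e^{-\lambda u}$ and $u\,\omega(e^{Lu}\delta)\leq\eps$. By
\eqref{eq:basic}, the situation just described has probability at least $1-4\eps$.
Using \eqref{eq:rough} on the complement, we obtain
\[
\dE_{x,i}\bigl[\dG(X_u)^{1/u}\bigr]\leq\vartheta\,\dG(x)^{1/u}
\qquad\text{if }\dG(x)\leq\delta.
\]
Hence $V=\min(\dG,\delta)^{1/u}$ satisfies $P_uV\leq V$ everywhere and
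$P_uV\leq\vartheta V$ on $\{\dG\leq\delta\}$.

By \eqref{eq:psi}, some power $\psi^l$ maps $M$ within distance $\delta/4$ of $\sigma$.
Choose $n$ such that $nu$ exceeds the length of $\psi^l$. Consider the signals of
length $nu$, with an admissible word, that first stay in the initial index and then
follow $\psi^l$ up to a small change of the durations. By \eqref{eq:density} they
have probability at least some $c'>0$, uniformly in the starting point, and they lead
to $\{\dG\leq\delta/2\}$. Thus $P_{nu}V\leq(1-c'(1-2^{-1/u}))V$ on $\{\dG>\delta\}$,
while $P_{nu}V\leq P_uV\leq\vartheta V$ on $\{\dG\leq\delta\}$. So $\sup P_tV$
decays exponentially fast, and it remains to note that $\dG\leq CV$ on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
As in \cite{BHT}, we compare the process at a late time with a process living on the
limit set. The basic coupling with a nearest point of $\Gamma$, together with
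\eqref{eq:basic} and \eqref{eq:tv}, gives
\[
\cW_1(\delta_{(x,i)}P_s,\eta_\infty)\leq e^{Ls}\dG(x)
+Cs\,\omega\bigl(e^{Ls}\dG(x)\bigr)+Ce^{-\lambda_0s}.
\]
By the Markov property at time $t$ and Lemma \ref{lem:attract},
\[
W(t+s)\leq Ce^{Ls-\lambda_1t}
+Cs\,\sup_z\dE_z\,\omega\bigl(e^{Ls}\dG(X_t)\bigr)+Ce^{-\lambda_0s}.
\]
For continuous rates, we let $t\to\infty$ and then $s\to\infty$ to get $W(t)\to0$.
Any invariant $\eta$ satisfies $\cW_1(\eta,\eta_\infty)\leq W(t)$, whence uniqueness.
For $\beta$-H\"older rates, Jensen's inequality bounds the middle term by
$Cs\,e^{\beta(Ls-\lambda_1t)}$, and we take $s=\lambda_1t/(2L)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:average}]
If $\alpha(i)>0$, then Assumption \ref{as:psi} holds with $\psi=\varphi^i_1$. By
\eqref{eq:dissip}, $\|D\Phi_t(X_0)\|\leq\exp(-\int_0^t\alpha(I_s)\,ds)$. The ergodic
theorem gives $\Lambda\leq-\sum_i\alpha(i)\nu(i)<0$.
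\end{proof}

\section{Nonnegative normal exponent}\label{sec:pos}

We turn to Theorem \ref{th:main}(ii), and assume that the rates are
$\beta$-H\"older. We would like to start very close to $\Gamma$ and to follow the
linearized dynamics until the distance to $\Gamma$ is almost of order one. The basic
coupling is not suitable, since the two trajectories may separate along $N$ much
earlier. We prevent this by shifting the jump times, an idea used for the TCP process
in \cite{BCGMZ}.

\subsection{The coupling}

Let $T$, $c$ and $B_{x,i}$ be given by Lemma \ref{lem:regen}.

\begin{lemma}\label{lem:shift}
There is $C_2\geq1$ with the following property. Let $x\in M$, $\tilde x\in\Gamma$,
$i\in E$ and $\delta=|x-\tilde x|$. The signals $\xi,\tilde\xi$ on $[0,T]$ of the
processes started at $(x,i)$ and $(\tilde x,i)$ can be coupled, measurably in the
starting points, so that on an event of probability at least $1-C_2\delta^\beta$,
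called \emph{success}, we have $I_T=\tilde I_T$ and
\begin{gather}
|X_T-\tilde X_T|\leq C_2\delta,\qquad
|v(X_T)-A(\tilde\xi,\tilde x)v(x)|\leq C_2\delta^2,\label{eq:step}\\
|X_T-\tilde X_T|\leq C_2|v(X_T)|\quad\text{if }\tilde\xi\in B_{\tilde x,i}.
\label{eq:reset}
\end{gather}
\end{lemma}

\begin{proof}
Define the \emph{label} of $\xi$ to be $(\zeta,\theta)$ if
$\xi=S_x(\zeta,\theta)\in B_{x,i}$, and to be $\xi$ itself otherwise. Define the label
of $\tilde\xi$ in the same way, using $\tilde x$. Each signal is determined by its
label. The total variation distance between the laws of the two labels is at most
\[
\int_{O\times O'}|q_x-q_{\tilde x}|+\int|p_x-p_{\tilde x}|
+C\,\mathrm{Leb}(B_{x,i}\triangle B_{\tilde x,i})\leq C\delta^\beta,
\]
by Lemma \ref{lem:regen}(c) and \eqref{eq:basic}. We use the maximal coupling built
from the densities of the labels, and we call success the event that they are equal.

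Suppose that success occurs. If $\tilde\xi\notin B_{\tilde x,i}$, then
$\xi=\tilde\xi$, and \eqref{eq:step} follows from \eqref{eq:taylor}. Otherwise the two
signals have the same word, and their durations differ by at most $C\delta$. The
flows are $C^2$ in space and time, so $|X_T-\tilde X_T|\leq C\delta$ and
$\|A(\xi,\tilde x)-A(\tilde\xi,\tilde x)\|\leq C\delta$. Since $|v(x)|\leq C\delta$,
\eqref{eq:step} follows again from \eqref{eq:taylor}. In this second case
$y(X_T)=y(\tilde X_T)$ and $v(\tilde X_T)=0$, which gives \eqref{eq:reset}.
\end{proof}

We enlarge $C_2$ so that it is also a Lipschitz constant of $\Theta^{-1}$ on
$\Theta(M)$.

\subsection{Growth of the linearized process}

Put $\ell=\Lambda T\geq0$. Consider a process $\tilde Z$ started at
$(\tilde x,i)\in\Gamma\times E$, and write $\tilde A_{j,n}$ for its matrix
$A_{jT,nT}$. We call $[nT,(n+1)T]$ the block number $n$, and we say that it is
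\emph{marked} if the signal of $\tilde Z$ on it belongs to $B_{\tilde Z_{nT}}$.

\begin{lemma}\label{lem:typical}
Fix $\eps>0$. The following event $\cE_m$ has a probability that tends to $1$ as
$m\to\infty$:
\begin{enumerate}
\item[(a)] $\|\tilde A_{j,n}\|\leq e^{\ell(n-j)+\eps m}$ for all $0\leq j\leq n\leq m$;
\item[(b)] $\|\tilde A_{0,m}\|\geq e^{(\ell-\eps)m}$;
\item[(c)] any $\lceil\sqrt m\,\rceil$ consecutive blocks among the first $m$ include
a marked one.
\end{enumerate}
\end{lemma}

\begin{proof}
Given the past, each block is marked with probability at least $c$. So (c) fails with
probability at most $m(1-c)^{\sqrt m}$. For (a) and (b), it suffices to show that,
almost surely,
\begin{equation}\label{eq:typical}
\frac1m\log\|\tilde A_{0,m}\|\to\ell,\qquad
\limsup_{m\to\infty}\frac1m\max_{0\leq j\leq n\leq m}
\bigl(\log\|\tilde A_{j,n}\|-\ell(n-j)\bigr)\leq0.
\end{equation}
Since $\tilde A_{0,1}$ and its inverse are bounded, this event is invariant under the
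time shift by $T$. By \eqref{eq:tv}, we may thus assume that $\tilde Z$ is stationary,
and the first limit is then already known. Given $\eps'>0$, choose $n_1$ such that
$g_l=\log\|\tilde A_{ln_1,(l+1)n_1}\|$ has mean $\bar g\leq n_1(\ell+\eps')$.
Birkhoff's theorem gives $\max_{l\leq m}|g_0+\dots+g_{l-1}-l\bar g|=o(m)$. Cut $[j,n]$
at the multiples of $n_1$ and use submultiplicativity; the two end pieces contribute
a bounded amount. This gives $\log\|\tilde A_{j,n}\|\leq(\ell+\eps')(n-j)+o(m)$,
uniformly in $j\leq n\leq m$. As $\eps'$ is arbitrary, \eqref{eq:typical} follows.
\end{proof}

\subsection{The lower bound}

Fix $\eps>0$, $i\in E$ and a point $\tilde x\in\Gamma$ in the interior of $M$. Let $m$
be large. Note that $k<d$, since $\Lambda\geq0$. By Lemma \ref{lem:typical}(b), there is
a vector $\mathbf e$ of the canonical basis of $\dR^{d-k}$ such that
\[
\cE'_m=\cE_m\cap\bigl\{|\tilde A_{0,m}\mathbf e|\geq e^{(\ell-\eps)m}/\sqrt d\,\bigr\}
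\]
has probability at least $\dP(\cE_m)/d$. Set
\[
r=e^{-(\ell+7\eps)m},\qquad x=\Theta^{-1}(y(\tilde x),r\mathbf e).
\]
For large $m$ this point belongs to $M$. Start $Z$ at $(x,i)$ and couple it with
$\tilde Z$ by applying Lemma \ref{lem:shift} on each block. Let $\tau$ be the number of
the first block without success; after this block the processes evolve
independently. Write $v_n=v(X_{nT})$ and $\delta_n=|X_{nT}-\tilde X_{nT}|$.

We claim that, if $m$ is large enough, then on $\cE_m$ and for all
$n\leq\min(\tau,m)$,
\begin{equation}\label{eq:induction}
|v_n-\tilde A_{0,n}v_0|\leq C_2m\,r\,e^{\ell n-2\eps m}
\qquad\text{and}\qquad
\delta_n\leq r\,e^{\ell n+2\eps m}.
\end{equation}
Assume that this holds for all indices smaller than $n$. By \eqref{eq:step} and
Lemma \ref{lem:typical}(a),
\[
|v_n-\tilde A_{0,n}v_0|\leq\sum_{j<n}\|\tilde A_{j+1,n}\|\,C_2\delta_j^2
\leq C_2r^2\sum_{j<n}e^{\ell(n+j)+5\eps m}\leq C_2m\,r\,e^{\ell n-2\eps m}.
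\]
This is the first inequality. For large $m$, it implies that
$|v_j|\leq2re^{\ell j+\eps m}$ for all $j\leq n$. Now let $j\leq n$ be the largest index
such that $j=0$ or the block number $j-1$ is marked. We have
$n-j\leq\lceil\sqrt m\,\rceil$ by Lemma \ref{lem:typical}(c), and $\delta_j\leq C_2|v_j|$
by \eqref{eq:reset} or by the choice of $x$. Then \eqref{eq:step} gives
\[
\delta_n\leq2C_2^{\lceil\sqrt m\,\rceil+1}re^{\ell n+\eps m}\leq re^{\ell n+2\eps m}
\]
for large $m$. This proves the claim.

In particular, $\delta_n\leq e^{-5\eps m}$ on $\cE_m$ for $n\leq\min(\tau,m)$. The
event $\{\tau\geq n,\ \delta_n\leq e^{-5\eps m}\}$ is determined at time $nT$, so
Lemma \ref{lem:shift} yields
\[
\dP(\cE_m,\ \tau<m)\leq\sum_{n<m}\dP\bigl(\tau=n,\ \delta_n\leq e^{-5\eps m}\bigr)
\leq C_2m\,e^{-5\beta\eps m}\longrightarrow0.
\]
Hence $\cE'_m\cap\{\tau\geq m\}$ has probability at least $1/(2d)$ for large $m$. On
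this event, \eqref{eq:induction} gives
\[
|v_m|\geq re^{\ell m}\Bigl(\frac{e^{-\eps m}}{\sqrt d}-C_2me^{-2\eps m}\Bigr)
\geq\frac{e^{-8\eps m}}{2\sqrt d}.
\]
Since $\eta_\infty$ is carried by $\Gamma\times E$, we conclude from \eqref{eq:vd} that
\[
W(mT)\geq\dE_{x,i}\,\dG(X_{mT})\geq C^{-1}e^{-8\eps m}
\]
for all large $m$. The function $W$ is bounded and nonincreasing, and $\eps$ is
arbitrary. This proves Theorem \ref{th:main}(ii). By \eqref{eq:tv}, $\eta_\infty$ is the
only possible limit of the laws started in $\Gamma\times E$, so the final assertion
of the theorem follows as well.\qed

\section{Uniformly contracting flows}\label{sec:contract}

Let us prove Theorem \ref{th:contract}. A signal of length $t$ now contracts the
distances in $M$ by the factor $e^{-\alpha t}$, so that
$\dG(X_t)\leq e^{-\alpha t}\dG(X_0)$. Every invariant probability measure is
therefore carried by $\Gamma\times E$, and uniqueness follows from
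Theorem \ref{th:gamma}.

Fix $t$ and a $1$-Lipschitz function $f$ on $M\times E$ with $\eta_\infty(f)=0$. For
$s\in[0,t]$, set
\[
H(s)=\sup\bigl\{|P_{t-s}f(x,i)|\ :\ (x,i)\in M\times E,\ \dG(x)\leq Re^{-\alpha s}\bigr\},
\qquad g(s)=C_0e^{-\lambda_0(t-s)}.
\]
The function $H$ is nondecreasing by the Markov property. By \eqref{eq:tv},
$|P_{t-s}f|\leq g(s)$ on $\Gamma\times E$.

Take $(x,i)$ as in the definition of $H(s)$, and a nearest point $\tilde x\in\Gamma$.
Start the basic coupling from $(x,i)$ and $(\tilde x,i)$ at time $s$. As long as the
signals agree, $|X_u-\tilde X_u|\leq Re^{-\alpha u}$, so the time at which they
separate has a density bounded by $w$. If they do not separate before $t$, then
$|f(Z_t)-f(\tilde Z_t)|\leq Re^{-\alpha t}$. If they separate at time $u$, the strong
Markov property bounds the conditional expectations of $f(Z_t)$ and $f(\tilde Z_t)$ in
absolute value by $H(u)$ and $g(u)$. Therefore
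\[
H(s)\leq g(s)+Re^{-\alpha t}+\int_s^tw(u)\bigl(H(u)+g(u)\bigr)\,du.
\]
Gronwall's lemma, applied backwards from $t$ to $(H-g)^+$, gives
\[
H(s)\leq g(s)+e^{\int_s^tw(u)\,du}\Bigl(Re^{-\alpha t}+2\int_s^tw(u)g(u)\,du\Bigr).
\]
Since $\sup|P_tf|=H(0)\leq H(s)$, the Kantorovich--Rubinstein duality gives
\eqref{eq:modulus}.

Suppose now that $\omega(r)\leq\kappa r$. Put $\mu=\min(\alpha,\lambda_0)$ and
$s=\min\bigl(t,\alpha^{-1}\log(1+\kappa R/\alpha)\bigr)$. Then
\[
\int_s^tw\leq1,\qquad
e^{-\lambda_0(t-s)}\leq\Bigl(1+\frac{\kappa R}\alpha\Bigr)e^{-\mu t},\qquad
\int_s^tw(u)e^{-\lambda_0(t-u)}\,du\leq\kappa Rt\,e^{-\mu t},
\]
and \eqref{eq:lip} follows.\qed

\begin{remark}
If $\omega(r)=O(|\log r|^{-\beta})$ as $r\to0$ for some $\beta>0$, the choice
$t-s=(\beta/\lambda_0)\log t$ in \eqref{eq:modulus} gives $W(t)=O(t^{-\beta})$. No Dini
condition is needed.
\end{remark}

\section{Example}\label{sec:example}

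We illustrate the results on a planar model in which everything can be computed. Let
$E=\{0,1\}$, $b>0$, $M=[0,1]\times[-\sqrt b,\sqrt b]$ and
\[
F^0(x)=(-x_1,-x_2),\qquad F^1(x)=(1-x_1,\ bx_2-x_2^3).
\]
Assumption \ref{as:psi} holds with $\psi=\varphi^0_1$, and
$\Gamma=[0,1]\times\{0\}$ meets the interior of $M$. The horizontal axis is
invariant, so the bracket condition fails at every accessible point. The normal
exponent is $\Lambda=b\,\nu(1)-\nu(0)$.

Take any positive H\"older rates whose values on $\Gamma$ are $a(x,0,1)=1$ and
$a(x,1,0)=1+\kappa(1-x_1)$, with $\kappa>0$. The functions
\[
f_0(x_1)=(1-x_1)e^{-\kappa x_1},\qquad f_1(x_1)=x_1e^{-\kappa x_1}
\]
solve the stationary equations
$(x_1f_0)'=((1-x_1)f_1)'=f_0-(1+\kappa(1-x_1))f_1$, with no flux at the endpoints. Up
to a common factor, they are the densities of $\eta_\infty$. By
Theorem \ref{th:main}, $W$ decays exponentially fast if and only if
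\[
b<\frac{\int_0^1f_0}{\int_0^1f_1}=\frac{\kappa-1+e^{-\kappa}}{1-(1+\kappa)e^{-\kappa}}.
\]
This threshold tends to infinity with $\kappa$. In comparison,
\cite[Theorem 1.15]{BLMZ12} applies for no $b>0$, and the criterion of
Remark \ref{rem:CH} requires $b<1$ whatever the value of $\kappa$.

Let us now replace $F^1$ by $(1-x_1,-x_2)$ and $M$ by the closed unit disc. This is the
linear example of \cite{BLMZ12}, with $\alpha=1$, $R=2$ and the same set $\Gamma$. We
allow arbitrary measurable rates with values in $[\underline a,\bar a]$. From any point
of $\Gamma\times E$, we have $I_1=0$ with probability at least
$\min(1,\underline a)e^{-\bar a}$. If $I$ then jumps exactly once in $[1,3]$, at time
$3-u$, the first coordinate of $X_3$ is $1-e^{-u}+x_1e^{-2}$, where $x_1$ is its value
at time $1$. This gives it a conditional density at least
$\underline ae^{-2\bar a}$ on $(e^{-2},1-e^{-2})$, an interval of length more than
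$2/3$. Doeblin's condition thus holds at time $3$, and \eqref{eq:tv} holds with
\[
\lambda_0=\tfrac29\,\underline a\min(1,\underline a)\,e^{-3\bar a}.
\]
For $\kappa$-Lipschitz rates, \eqref{eq:lip} gives
$W(t)\leq36(1+2\kappa+2\kappa t)e^{-\lambda_0t}$, whereas the exponent of
\cite{BLMZ12} is at most $2e^{-2\kappa}$.

This linear model also shows two limits of Theorem \ref{th:contract}. First,
$W(t)\geq e^{-t}$, so the exponent $\alpha$ in \eqref{eq:lip} cannot be increased.
Second, convergence can fail for measurable rates, although the invariant measure is
unique. Indeed, let $a(x,1,0)=1$, and let $a(x,0,1)$ equal $1$ or $2$ according to the
parity of $\lfloor\log|x_2|\rfloor$ (and $1$ if $x_2=0$). Starting with $x_2\neq0$, the
process $I$ has rates that are periodic and nonconstant in time, and $\dP(I_t=1)$ has no
limit.

\end{document}
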